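\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\DeclareMathOperator{\proj}{Proj}

\title{A short proof of Mondal's criterion for algebraicity\\ of rational normal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\bar X$ be a normal analytic compactification of $\cc^2$ whose boundary is an irreducible curve. Mondal showed that $\bar X$ is algebraic exactly when the key forms of the boundary are polynomials, and exactly when some plane curve with one place at infinity avoids a distinguished point of $\bar X$. We give a short, self-contained proof of both statements, with no restriction on the number of Puiseux pairs. The proof uses no Puiseux series. The hard implication comes from a characteristic polynomial and the binomial theorem.
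\end{abstract}

\section{Introduction}

Mondal \cite{M12} stated two criteria for a normal analytic compactification of $\cc^2$ with irreducible boundary to be algebraic. The first asks for a plane curve with one place at infinity that avoids a certain boundary point. The second asks that certain computable elements of $\cc[x,x^{-1},y]$, the \emph{key forms}, be polynomials. He proved the criteria in \cite{M12} when the valuation of the boundary has at most one Puiseux pair, and in \cite{M13,M16} in general.

Here we give a shorter proof of the general case, Theorems \ref{geometric} and \ref{algebraic} below. Section \ref{sec-local} states the local versions, Section \ref{sec-global} states the global ones, and Section \ref{sec-proof} contains all the proofs. A reader interested only in the main theorems can begin at Section \ref{sec-global}.

\subsection{The problem}\label{sec-problem}

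Let $L\subset\pp^2$ be a line, and let $\pi:Y\to\pp^2$ be a composition of blow-ups of points lying over $L$.\footnote{Blow-ups away from $L$ are also allowed in \cite{M12}. Contractibility forces $E^*$ to lie over $L$, so the contraction undoes them. They do not affect Theorem \ref{local-geometric} either: Proposition \ref{key}(2) provides a pencil of curves, whose general member avoids their centres.} Single out one exceptional curve $E^*$, and write $\tilde E$ for the union of the remaining components of $\pi^{-1}(L)$. By Grauert's theorem \cite{Gr}, the connected components of $\tilde E$ can be contracted to points of a normal analytic surface $\tilde Y$ exactly when the intersection matrix of $\tilde E$ is negative definite. We assume this throughout.

\begin{question}\label{question}
When is $\tilde Y$ an algebraic surface?
\end{question}

\begin{example}[\cite{M12}]\label{example}
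Take affine coordinates $(u,v)$ with $L=\{u=0\}$. Resolve one of the two germs
\[
v^5=u^3,\qquad (v-u^2)^5=u^3,
\]
follow its strict transform through eight further blow-ups, and let $E^*$ be the last exceptional curve. Both germs give the same negative definite intersection matrix. The surface $\tilde Y$ is algebraic for the first germ and not for the second.
\end{example}

\subsection{Earlier work}

Artin \cite{Ar} proved that such a contraction is projective if its singularities are rational, and Schr\"oer \cite{Sch} gave a general criterion in terms of the existence of suitable divisors. Mondal's theorem answers Question \ref{question} by a finite computation.

The only proofs of the general case known to us are those of \cite{M13,M16}. They describe the boundary valuation by a descending Puiseux series, characterize the branches that avoid the distinguished point in terms of this series, and compute the key forms from it. They then follow the cancellation of negative powers of $x$ in products of conjugate series. Two of the lemmas needed are proved in appendices of \cite{M16}.

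We need none of these steps. A curve that avoids the distinguished point satisfies a growth estimate, by normality. The estimate forces a leading form of its equation to be a power of a binomial, and the second term of that power shows that the next key form is a polynomial.

Several ingredients are borrowed. The expansions and leading forms of Section \ref{sec-expansions} belong to MacLane's theory of key polynomials \cite{Mac}; see also \cite[Chapter 2]{FJ}. We prove the little that we use. It is also known in that theory that a polynomial whose roots all lie close to those of a key polynomial has a power of it as leading form. Substituting the key polynomial into its own minimal or characteristic polynomial is a familiar way to see this; compare \cite{FGMN}. Extracting information from the second term of a power is the principle behind the approximate roots of Abhyankar and Moh \cite{AM}, and it is also how Mondal ends his proof for one Puiseux pair. The point $P$ below and the construction of the projective model from a graded ring are his too, and he also works with the intermediate semidegrees $\delta_j$. Our contribution is the direct route from the surface to the leading form, which treats any number of Puiseux pairs at once.

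We do not revisit the classification of dual graphs that \cite{M12} deduces from the criterion.

\section{The criterion in \emph{local} form}\label{sec-local}

\subsection{The geometric criterion}

A \emph{place at infinity} of an algebraic curve in $\cc^2$ is a point of the normalization of its projective closure that lies over the line at infinity. Identify $Y\setminus\pi^{-1}(L)$ with $\cc^2$. Let $E'$ be the connected component of $\tilde E$ containing the strict transform of $L$.\footnote{The definition of $E'$ is misprinted in \cite[Theorem 2.1]{M12}; we follow \cite{M13}.}

\begin{thm}[Mondal]\label{local-geometric}
The surface $\tilde Y$ is algebraic if and only if some algebraic curve in $\cc^2$ with one place at infinity has closure in $Y$ disjoint from $E'$.
\end{thm}

\subsection{The effective criterion for one Puiseux pair}

Let $(u,v)$ be affine coordinates with $L=\{u=0\}$, and let $C$ be an irreducible germ at the origin with the single Puiseux pair $(q,p)$, where $0<q<p$. Give $u$ weight $p$ and $v$ weight $q$. The Weierstrass polynomial of $C$ in $v$ is
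\[
W=v^p-\theta u^q+(\text{terms of weight}>pq),\qquad \theta\in\cc^*.
\]
Construct $Y$ by taking the minimal embedded resolution of $C\cup L$ and following the strict transform of $C$ through $r\geq0$ further blow-ups. Let $E^*$ be the last exceptional curve. As always, $\tilde E$ is assumed contractible.

\begin{thm}[Mondal]\label{local-effective}
Let $\tilde W$ be the sum of the terms of $W$ of weight less than $pq+r$. Then $\tilde Y$ is algebraic if and only if $\tilde W$ has no term of total degree greater than $p$.
\end{thm}

In Example \ref{example} we have $pq+r=23$. The polynomial $\tilde W$ is $v^5-u^3$ for the first germ and $v^5-u^3-5u^2v^4$ for the second.

\section{The criterion in \emph{global} form}\label{sec-global}

Let $X=\cc^2=\pp^2\setminus L$, with coordinates $(x,y)$. A \emph{primitive compactification} of $X$ is a connected compact normal analytic surface $\bar X\supset X$ whose boundary $C_\infty=\bar X\setminus X$ is an irreducible curve. As in \cite{M12}, it is understood that the identity of $X$ extends to a bimeromorphic map $\sigma:\pp^2\dashrightarrow\bar X$. The field of meromorphic functions of $\bar X$ is therefore $\cc(x,y)$. The surface $\tilde Y$ is an example. Fix such an $\bar X$.

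\subsection{The answer in terms of curves}

If $\sigma$ is not an isomorphism, it contracts $L$ to a point $P_\infty\in C_\infty$ (see Lemma \ref{unique}).

\begin{thm}[{Mondal; \cite[Theorem 3.2]{M12}}]\label{geometric}
Suppose that $\sigma$ is not an isomorphism. Then $\bar X$ is algebraic if and only if some algebraic curve in $X$ with one place at infinity has closure in $\bar X$ not containing $P_\infty$.
\end{thm}

\subsection{The answer in terms of key forms}

Let $\delta(g)$ be the order of pole of $g\in\cc(x,y)$ along $C_\infty$, with $\delta(0)=-\infty$. Put $B=\cc[x,x^{-1},y]$. We call an element of $B$ a \emph{polynomial} if it lies in $\cc[x,y]$.

\begin{defn}\label{def-key}
Let $f_0=x,\ f_1=y,\ f_2,\dots,f_k$ be nonzero elements of $B$, with $k\geq1$. Put
\[
\omega_j=\delta(f_j),\qquad \Gamma_j=\zz\omega_0+\dots+\zz\omega_j,\qquad n_j=[\Gamma_j:\Gamma_{j-1}]\quad(j\geq1).
\]
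A \emph{monomial} is an expression $f^a=f_0^{a_0}\cdots f_k^{a_k}$ with $a_0\in\zz$ and $a_1,\dots,a_k\in\zz_{\geq0}$. Its \emph{weight} is $\sum a_i\omega_i$. We call the sequence a \emph{chain} if the following hold for $1\leq j<k$.
\begin{itemize}
\item[(K1)] $f_{j+1}=f_j^{n_j}-\theta_jM_j$, where $\theta_j\in\cc^*$ and $M_j=f_0^{m_{j,0}}\cdots f_{j-1}^{m_{j,j-1}}$ is a monomial with $m_{j,i}<n_i$ for $0<i<j$.
\item[(K2)] $\omega_{j+1}<n_j\omega_j=\delta(M_j)$.
\end{itemize}
A chain is a sequence of \emph{key forms} of $\delta$ if in addition
\begin{itemize}
\item[(K3)] every nonzero $g\in B$ is a linear combination of monomials of weight at most $\delta(g)$.
\end{itemize}
\end{defn}

This is the definition of \cite{M16}. In \cite{M12} the last condition is stated for polynomials $g$; it implies (K3) on multiplying by a power of $x$. We prove that key forms exist in Lemma \ref{existence}. Their uniqueness will not be needed.

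\begin{thm}[{Mondal; \cite[Theorem 3.3]{M12}}]\label{algebraic}
Let $f_0,\dots,f_k$ be key forms of $\delta$. The following are equivalent.
\begin{itemize}
\item[(a)] $\bar X$ is algebraic.
\item[(b)] All of $f_0,\dots,f_k$ are polynomials.
\item[(c)] $f_k$ is a polynomial.
\item[(d)] $\bar X$ is projective.
\end{itemize}
\end{thm}

For the second germ of Example \ref{example}, with $(x,y)=(1/u,v/u)$, the key forms are $x$, $y$, $y^5-x^2$ and $y^5-x^2-5x^{-1}y^4$.

\section{Proof of the results}\label{sec-proof}

\subsection{Background}

\subsubsection{Normal surfaces}

We use three textbook facts \cite{BHPV,GR}.
\begin{itemize}
\item[(F1)] A meromorphic function on a normal surface is holomorphic outside the curves along which it has a pole.
\item[(F2)] A bimeromorphic map from $\pp^2$ to a compact normal surface becomes holomorphic after finitely many blow-ups over its points of indeterminacy.
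\item[(F3)] A proper bimeromorphic morphism $\varphi:Y\to Z$ of normal surfaces has connected fibres, and $\varphi_*\mathcal O_Y=\mathcal O_Z$.
\end{itemize}
By (F1) and compactness, $\delta$ is positive on nonconstant polynomials. By (F2), the closure in $\bar X$ of a line of $X$ meets $C_\infty$ in exactly one point.

\begin{lemma}\label{unique}
If two primitive compactifications have the same $\delta$, then the identity of $X$ extends to an isomorphism between them.
\end{lemma}

\begin{proof}
By (F2), some blow-up $Y$ of $\pp^2$ at points over $L$ maps holomorphically onto both. Each map contracts every component of $Y\setminus X$ except the one whose order of pole is $\delta$. By (F3) the two maps have the same fibres. Both surfaces are thus the same quotient of $Y$, with the direct image of $\mathcal O_Y$ as structure sheaf.
\end{proof}

\subsubsection{Expansions and leading forms}\label{sec-expansions}

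Fix a chain $f_0,\dots,f_j$, and put $d_i=n_1\cdots n_{i-1}$ for $i\geq1$. A monomial $f_0^{a_0}\cdots f_j^{a_j}$ is \emph{reduced} if $a_i<n_i$ for $0<i<j$.

\begin{lemma}\label{expansion}
\mbox{}
\begin{enumerate}
\item[(1)] The element $f_j$ is monic in $y$ of degree $d_j$. For each $d\geq0$, exactly one reduced monomial with $a_0=0$ has $y$-degree $d$, and it is monic in $y$.
\item[(2)] There is exactly one reduced monomial of weight $w$ with $a_j=l\geq 0$ if $w-l\omega_j\in\Gamma_{j-1}$, and there is none otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Inductively, $\deg_yM_i\leq\sum_{0<l<i}(n_l-1)d_l=d_i-1$, so $f_{i+1}$ is monic of degree $n_id_i$. Every $d\geq0$ is uniquely of the form $\sum_{i=1}^ja_id_i$ with all $a_i\geq0$ and $a_i<n_i$ for $i<j$.

(2) The group $\Gamma_i/\Gamma_{i-1}$ is cyclic of order $n_i$, generated by $\omega_i$. So an element of $\Gamma_{j-1}$ determines $a_{j-1},\dots,a_1,a_0$ in turn.
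\end{proof}

By (1), every $g\in B$ is a unique linear combination of reduced monomials, its \emph{$j$-expansion}. It is found by repeatedly removing the leading term in $y$. This has two consequences.
\begin{itemize}
\item[(E1)] All monomials in the expansion of $g$ have $y$-degree at most $\deg_yg$. If the leading coefficient of $g$ in $y$ is constant, exactly one of them has $y$-degree $\deg_yg$, and it has $a_0=0$.
\item[(E2)] If $f_0,\dots,f_j$ and $g$ are polynomials, all monomials in the expansion of $g$ have $a_0\geq0$.
\end{itemize}

Put $c_0=1$, and choose $c_1,\dots,c_{j-1}\in\cc^*$ successively so that $c_i^{n_i}=\theta_i\prod_{l<i}c_l^{m_{i,l}}$. The \emph{symbol} of a term $\gamma f^a$, $\gamma\in\cc$, is $\gamma c_1^{a_1}\cdots c_{j-1}^{a_{j-1}}z^{a_j}\in\cc[z]$. For $g\neq0$, let $\delta_j(g)$ be the greatest weight in the $j$-expansion of $g$. Let the \emph{leading form} $\lambda_j(g)\in\cc[z]$ be the sum of the symbols of the terms of that weight.

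By Lemma \ref{expansion}(2), these terms contribute distinct powers of $z$, with exponents congruent modulo $n_j$. In particular $\lambda_j(g)\neq0$.

\begin{lemma}\label{multiplicative}
For any monomial, reduced or not, $\delta_j$ is its weight and $\lambda_j$ is its symbol. For nonzero $g,h\in B$,
\[
\delta_j(gh)=\delta_j(g)+\delta_j(h),\qquad \lambda_j(gh)=\lambda_j(g)\lambda_j(h).
\]
\end{lemma}

\begin{proof}
Suppose that $f^a$ is not reduced, say $a_i\geq n_i$ with $0<i<j$. Replace one factor $f_i^{n_i}$ by $\theta_iM_i+f_{i+1}$. The first resulting term has the same weight and symbol as $f^a$, and the second has smaller weight. For both terms the tuple $(\deg_y,a_1,\dots,a_j)$ is lexicographically smaller than for $f^a$. The first assertion follows by induction.

Now multiply out the expansions of $g$ and $h$. All terms have weight at most $\delta_j(g)+\delta_j(h)$, and the symbols of those of exactly this weight add up to $\lambda_j(g)\lambda_j(h)\neq0$. By the first assertion, this remains true when each term is replaced by its expansion.
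\end{proof}

Clearly $\delta\leq\delta_j$. By Lemma \ref{multiplicative}, the chain $f_0,\dots,f_j$ satisfies (K3) if and only if $\delta=\delta_j$ on $B$. The next lemma is classical and is included for completeness.

\begin{lemma}\label{existence}
A chain that cannot be prolonged is a sequence of key forms, and such a chain exists.
\end{lemma}

\begin{proof}
Given a chain $f_0,\dots,f_j$, let $M_j$ be the reduced monomial of weight $n_j\omega_j$ with $a_j=0$. Put $\xi_i=f_i^{n_i}/M_i$ for $1\leq i\leq j$. Then $\xi_i=\theta_i$ on $C_\infty$ for $i<j$, and the chain can be prolonged exactly when $\xi_j$ is also constant on $C_\infty$.

A Laurent monomial $f^a$ of weight $0$ is $\xi_j^{a_j/n_j}$ times a product of integer powers of $\xi_1,\dots,\xi_{j-1}$, as one sees by eliminating $f_j,f_{j-1},\dots$ in turn. Suppose that $\delta(g)<\delta_j(g)$ for some $g$. Divide the expansion of $g$ by one of its monomials of greatest weight, and restrict to $C_\infty$. The result is a nontrivial algebraic equation for $\xi_j|_{C_\infty}$ over $\cc$, so $\xi_j|_{C_\infty}$ is constant. This proves the first assertion.

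It remains to bound the length of a chain. Since $\partial_y$ is a meromorphic vector field near a general point of $C_\infty$, there is a constant $\kappa$ with $\delta(\partial_yg)\leq\delta(g)+\kappa$ for all $g$. By (E1), the expansion of $\partial_yf_j$ contains $\prod_{0<i<j}f_i^{n_i-1}$ and does not involve $f_j$. Its terms therefore have distinct weights, and
\[
\sum_{0<i<j}(n_i-1)\omega_i\leq\delta(\partial_yf_j)\leq\omega_j+\kappa .
\]
But by (K2) the integer $\omega_j-\sum_{0<i<j}(n_i-1)\omega_i$ decreases strictly with $j$.
\end{proof}

\subsection{Reduction to one proposition}

Let $P$ be the point where the closure of the line $\{x=0\}$ meets $C_\infty$. We say that a curve in $X$ \emph{avoids} $P$ if its closure in $\bar X$ does not contain $P$.

\begin{prop}\label{key}
Let $f_0,\dots,f_k$ be key forms of $\delta$.
\begin{enumerate}
\item[(1)] If some irreducible algebraic curve $C\subset X$ avoids $P$, then $f_0,\dots,f_k$ are polynomials.
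\item[(2)] If $f_k$ is a polynomial, then $\bar X$ is projective, and every curve $\{f_k=c\}$, $c\in\cc$, avoids $P$ and has one place at infinity.
\end{enumerate}
\end{prop}

We first deduce the four theorems. The proposition is proved in Section \ref{sec-key}.

\begin{proof}[Proof of Theorem \ref{algebraic}]
Assume (a), and take a nonconstant regular function on an affine neighbourhood of $P$. It lies in $\cc(x,y)$, and by (F1) it has a pole along some irreducible curve of $\bar X$. This curve does not contain $P$, so it is not $C_\infty$, and it is the closure of an algebraic curve in $X$. Proposition \ref{key}(1) gives (b). The implication (c)$\Rightarrow$(d) is part of Proposition \ref{key}(2), while (b)$\Rightarrow$(c) and (d)$\Rightarrow$(a) are trivial.
\end{proof}

\begin{proof}[Proof of Theorems \ref{geometric} and \ref{local-geometric}]
After a linear change of coordinates, the line $\{x=0\}$ meets $L$ at a point where $\sigma$ is holomorphic. Then $P=P_\infty$. Take key forms in these coordinates. If $\bar X$ is algebraic, then $f_k$ is a polynomial, and $\{f_k=0\}$ is the required curve by Proposition \ref{key}(2). Conversely, if a curve avoids $P$, the two parts of the proposition show that $\bar X$ is projective.

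Theorem \ref{local-geometric} is the case $\bar X=\tilde Y$, because $E'$ is the fibre of $Y\to\tilde Y$ over $P_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local-effective}]
Put $(x,y)=(1/u,v/u)$, and let $\nu=-\delta$ be the order of vanishing along $E^*$. The minimal resolution of $C\cup L$ ends with the divisor of the monomial valuation of weights $(p,q)$. The strict transform of $C$ crosses this divisor at the point $v^p/u^q=\theta$, which lies on no other component of the total transform of $\{uv=0\}$. After each further blow-up, it again crosses the last exceptional curve away from all other such components. Hence
\[
\nu(u)=p,\qquad\nu(v)=q,\qquad\nu(W)=pq+r.
\]
If $r=0$, the key forms are $x,y$ and $\tilde W=0$, so both conditions of the theorem hold.

Let $r\geq1$. The terms of $W-v^p+\theta u^q$ have $v$-degree less than $p$, and hence distinct weights. Let $T_1,\dots,T_m$ be those of weight less than $pq+r$, in order of increasing weight. Put $W_i=v^p-\theta u^q+T_1+\dots+T_i$, so that $W_m=\tilde W$. Comparison with $W$ gives $\nu(W_i)=\nu(T_{i+1})$ for $i<m$, and $\nu(W_m)\geq pq+r$. Therefore
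\[
x,\quad y,\quad x^pW_0=y^p-\theta x^{p-q},\quad x^pW_1,\quad\dots,\quad x^pW_m
\]
is a chain, with $n_1=p$ and $n_j=1$ for $j\geq2$.

Let $U=u^\alpha v^\beta$ have weight $pq+r$, with $\alpha\in\zz$ and $0\leq\beta<p$. The restriction of $W/U$ to $E^*$ is not identically zero, and it vanishes where the strict transform of $C$ crosses $E^*$. So it is nonconstant. The restriction of $W_m/U$ differs from it by a constant and is also nonconstant. Thus the chain cannot be prolonged, and by Lemma \ref{existence} the last key form is $x^p\tilde W(1/x,y/x)$. This is a polynomial exactly when $\deg\tilde W\leq p$. Now apply Theorem \ref{algebraic}.
\end{proof}

\subsection{Proof of Proposition \ref{key}}\label{sec-key}

For nonzero $g\in B$, the only possible polar curve of $g^{\omega_0}/x^{\delta(g)}$ on $\bar X$ is the closure of $\{x=0\}$. By (F1), this function is holomorphic at every point of $C_\infty\setminus\{P\}$. So if an algebraic curve $C\subset X$ avoids $P$, then
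\begin{equation}\label{growth}
|g|=O\bigl(|x|^{\delta(g)/\omega_0}\bigr)\qquad\text{at infinity on }C.
\end{equation}
Taking $g=y$, we see that $y$ is bounded on any part of $C$ on which $x$ is bounded.

\begin{proof}[Proof of assertion (1)]
Let $F\in\cc[x,y]$ be an irreducible equation of $C$. By the last remark, $N=\deg_yF\geq1$, and the roots $y_1(x),\dots,y_N(x)$ of $F(x,\cdot)$ are locally bounded. Their elementary symmetric functions are rational in $x$ and hence are polynomials. We may therefore take $F$ monic in $y$.

Let $1\leq j<k$, and assume that $f_0,\dots,f_j$ are polynomials. It suffices to prove that $m_{j,0}\geq0$, since $f_{j+1}$ is then a polynomial too. Write $g=f_{j+1}$ and $n=n_j$. The $j$-expansion of $g$ is $f_j^n-\theta_jM_j$, so
\[
\delta_j(g)=n\omega_j>\delta(g),\qquad \lambda_j(g)=z^n-\vartheta\quad\text{with }\vartheta\in\cc^*.
\]

\emph{Step 1: $\lambda_j(F)$ is a constant times a power of $z^n-\vartheta$.} Form the characteristic polynomial
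\[
\prod_{l=1}^N\bigl(T-g(x,y_l(x))\bigr)=T^N+b_1T^{N-1}+\dots+b_N,\qquad b_i\in\cc[x,x^{-1}].
\]
Substituting $T=g$ gives an element of $B$ that vanishes on $C\cap\{x\neq0\}$. Hence
\[
g^N+b_1g^{N-1}+\dots+b_N=QF\qquad\text{for some }Q\in B.
\]
By \eqref{growth}, each nonzero $b_i$ satisfies $\delta_j(b_i)=\omega_0\deg_xb_i\leq i\delta(g)<i\delta_j(g)$. So only $g^N$ contributes to the leading form of the left side, and Lemma \ref{multiplicative} gives
\[
\lambda_j(Q)\lambda_j(F)=(z^n-\vartheta)^N .
\]
In particular $\lambda_j(F)$ has a nonzero constant term. Its exponents are congruent modulo $n$, so it is a polynomial in $z^n$. It follows that
\[
\lambda_j(F)=\gamma(z^n-\vartheta)^e\qquad\text{for some }\gamma\in\cc^*,\ e\geq0 .
\]

\emph{Step 2: $e\geq1$ and $\delta_j(F)=en\omega_j$.} By (E1), $d_j\deg\lambda_j(h)\leq\deg_yh$ for all nonzero $h\in B$. Both sides are additive on products, and both equal $Nnd_j$ for $h=QF$. So equality holds for $h=F$, that is, $N=end_j$. In particular $e\geq1$.

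The term $\gamma z^{en}$ of $\lambda_j(F)$ comes from a monomial of $y$-degree at least $N$. Since $F$ is monic, (E1) shows that this monomial is $f_j^{en}$. Hence $\delta_j(F)=en\omega_j$.

\emph{Step 3: the second term.} The coefficient of $z^{(e-1)n}$ in $\lambda_j(F)$ is $-e\gamma\vartheta\neq0$. So the $j$-expansion of $F$ contains a reduced monomial of weight $en\omega_j$ with $a_j=(e-1)n$. By Lemma \ref{expansion}(2), this monomial is $M_jf_j^{(e-1)n}$. Since $F$ is a polynomial, (E2) gives $m_{j,0}\geq0$.
\end{proof}

\begin{proof}[Proof of assertion (2)]
Consider the graded rings
\[
S=\bigoplus_{n\geq0}\{g\in\cc[x,y]:\delta(g)\leq n\}\,t^n\ \supset\ R=\cc[t,\ xt^{\omega_0},\ f_kt^{\omega_k}].
\]

\emph{Step 1: $S$ is a finite $R$-module.} Let $V$ be the space of polynomials of $y$-degree less than $d_k$. Their $k$-expansions do not involve $f_k$. Division by $f_k$ writes any polynomial $g$ as $\sum_lh_lf_k^l$ with $h_l\in V$. Since $\delta=\delta_k$, we have $\delta(h_lf_k^l)\leq\delta(g)$ for all $l$.

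The values of $\delta$ on $V\setminus\{0\}$ are nonnegative integers. For each residue class modulo $\omega_0$ that occurs among them, choose an element of $V$ with the least value in that class. Call these elements $g_1,\dots,g_s$. Any nonzero $h\in V$ has the same value as some $x^\alpha g_i$ with $\alpha\geq0$. By Lemma \ref{expansion}(2), the two expansions have the same single monomial of greatest weight. Subtracting a scalar multiple of $x^\alpha g_i$ therefore lowers $\delta(h)$.

By induction, $h$ is a linear combination of elements $x^\alpha g_i$, $\alpha\geq0$, of value at most $\delta(h)$. So the elements $g_it^{\delta(g_i)}$ generate $S$ over $R$.

\emph{Step 2: $\bar X\cong\proj S$.} By Step 1, $Z=\proj S$ is projective, and its open subset $\{t\neq0\}$ is $X$. It is normal, because $S$ is the intersection of $\cc[x,y,t]$ with the ring of the valuation $\sum h_nt^n\mapsto\min_n(n-\delta(h_n))$.

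The ideal $tS$ is spanned by the elements $gt^n\in S$ with $\delta(g)<n$, so it is prime. Thus $Z\setminus X$ is irreducible. Its local ring consists of the fractions $g/h$ of polynomials with $\delta(g)\leq\delta(h)$. So $Z$ is a primitive compactification with order of pole $\delta$, and $Z\cong\bar X$ by Lemma \ref{unique}.

\emph{Step 3: the curve $C=\{f_k=c\}$.} The elements $t$, $xt^{\omega_0}$ and $(f_k-c)t^{\omega_k}$ generate $R$, so by Step 1 they have no common zero on $Z$. The first two vanish at $P$, and the third vanishes on the closure of $C$. Hence $C$ avoids $P$.

Let $\mu$ be the order of pole at a place at infinity of $C$, and put $\rho=\mu(x)/\omega_0$. By \eqref{growth}, $\rho>0$ and $\mu\leq\rho\delta$ on $B$. We claim that $\mu(f_j)=\rho\omega_j$ for $0\leq j<k$. This holds for $j=0$. If $1\leq j<k$ and it holds for all smaller indices, then
\[
\mu(M_j)=\rho n_j\omega_j>\rho\omega_{j+1}\geq\mu(f_{j+1}),
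\]
and $f_j^{n_j}=\theta_jM_j+f_{j+1}$ gives the claim for $j$.

Consequently $\rho\Gamma_{k-1}\subset\zz$. Since $\zz\omega_0$ has index $d_k$ in $\Gamma_{k-1}$, we have $\omega_0/d_k\in\Gamma_{k-1}$, and so $\mu(x)$ is a positive multiple of $d_k$. On the other hand, the sum of $\mu(x)$ over all places at infinity is the degree of $x:C\to\cc$, which is at most $\deg_yf_k=d_k$. So there is exactly one such place.
\end{proof}

\begin{rem}
When $\bar X$ is algebraic, (E2) and the equality $\delta=\delta_k$ show that $t$ and the $f_jt^{\omega_j}$ generate $S$. This recovers Mondal's embedding of $\bar X$ in the weighted projective space $\pp(1,\omega_0,\dots,\omega_k)$ by $[1:f_0:\dots:f_k]$.
\end{rem}

\end{document}
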